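\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\title{On the number and typical structure of tiles in $[n]^d$}
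\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, for every fixed $d$, the asymptotic number $T(n,d)$ of translational tiles of $\ZZ^d$ contained in $[n]^d$. For $d\ge2$ we prove that $T(n,d)\sim d!\,n^{\binom d2}3^{n^d/3}$ when $3\mid n$. When $3\nmid n$ the polynomial factor disappears, and $T(n,d)$ is asymptotic to an explicit constant times $3^{n^d/3}$. In fact, $3^{-n^d/3}T(n,d)$ is a quasi-polynomial in $n$ up to an exponentially small error. We also prove that all but an exponentially small proportion of tiles are lattice tiles. These results answer two questions of Ghosal, Lim and Tzalik, and imply a conjecture of Benjamini, Kozma and Tzalik on the local limit of a random tile. The proof studies the image of the cube in a group ring modulo~$3$.
\end{abstract}

\section{Introduction}

How many subsets of a large box tile $\ZZ^d$, and how do most of them do it?

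\begin{defn}
A finite set $A\subseteq\ZZ^d$ is a \emph{tile} if, for some $Z\subseteq\ZZ^d$, the translates $A+z$ with $z\in Z$ partition $\ZZ^d$. We then write $\ZZ^d=A\oplus Z$. If $Z$ can be taken to be a \emph{lattice}, that is, a subgroup of finite index, then $A$ is a \emph{lattice tile}. Let $T(n,d)$ count the tiles contained in $[n]^d$.
\end{defn}

Individual tiles can be very complicated. In dimension one they are governed by delicate arithmetic conditions, studied by Coven and Meyerowitz~\cite{CM}. In high dimensions, Greenfeld and Tao~\cite{GT} found tiles with no periodic tiling. Benjamini, Kozma and Tzalik~\cite{BKT} proposed to study typical tiles instead, and showed that $T(n,d)=3^{n^d/3+o(n^d)}$. (For the different regime of tiles of a fixed size in a long interval, see~\cite{XHWWZ}.)

The best previous bounds are due to Ghosal, Lim and Tzalik~\cite{GLT}. They found the asymptotics of $T(n,1)$ and showed that almost all one-dimensional tiles are lattice tiles. In general they proved
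\[
 (1-o(1))\,n^{\binom d2}3^{n^d/3}\le T(n,d)\le n^{O_d(1)}3^{n^d/3},
\]
where the lower bound requires $3\mid n$; they also remarked, omitting the details, that it can be multiplied by $d!$. For $d=2$ they reduced the upper bound to $n(\log n)^{O(1)}3^{n^2/3}$. For $d\ge2$, they asked for the order of $T(n,d)$ when $3\nmid n$, and whether almost every tile is a lattice tile when $3\mid n$.

Our first result gives the asymptotics in every dimension and every residue class. Throughout, $d$ is fixed and $n$ is large. Implied constants may depend on $d$, and so may the constant $c>0$, whose value can change between occurrences. Put $\theta=2\cdot3^{-2/3}<1$, and let $\tau_d(q)$ be the number of ways to write $q$ as an ordered product of $d$ positive integers.

\begin{theorem}\label{thm:count}
Let $d\ge2$. If $3\mid n$, then
\[
 T(n,d)=\bigl(d!+O(1/n)\bigr)\,n^{\binom d2}\,3^{n^d/3}.
\]
If $3\nmid n$, then $T(n,d)=\bigl(\kappa_d(n)+O(e^{-cn})\bigr)3^{n^d/3}$, where
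\begin{equation}\label{eq:kappa}
 \kappa_d(n)=2^{d-1}(d-1)!\Biggl(\,
 \sum_{\substack{q\ge1\\ 3\mid n^d-q}}\tau_d(q)\theta^{2q}
 +\sum_{\substack{q\ge1\\ 3\mid n^d+q}}\tau_d(q)\theta^{q}\Biggr)
\end{equation}
is a positive constant depending only on $d$ and on $n^d$ modulo $3$.
\end{theorem}

The two cases come from two kinds of lattices. It is convenient to replace $[n]^d$ by $Q=\{0,\dots,n-1\}^d$ and to write $N=n^d$. For a permutation $\sigma$ of $[d]$ and $a\in(\ZZ\setminus\{0\})^d$, let $K(\sigma,a)$ be the group generated by the vectors $ne_i-a_ie_{\sigma(i)}$, $i\in[d]$.

\begin{defn}
A lattice $\Lambda\subseteq\ZZ^d$ is \emph{threefold} if each of its cosets contains exactly three points of $Q$. It is \emph{notched} if it contains some $K(\sigma,a)$ as a subgroup of index $3$, where $\sigma$ is a $d$-cycle and $|a_1\cdots a_d|\le n/10$.
\end{defn}

\noindent Threefold lattices exist only when $3\mid n$. We will see that a notched lattice fails to be threefold on exactly $|a_1\cdots a_d|$ cosets. Our second result says that these lattices account for nearly all tiles.

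\begin{theorem}\label{thm:structure}
Let $d\ge1$. All but $O(e^{-cn}3^{n^d/3})$ tiles $A\subseteq Q$ satisfy $\ZZ^d=A\oplus\Lambda$ for a threefold or notched lattice $\Lambda$.
\end{theorem}

This description yields the count up to an exponentially small error. Let $R_d(n)$ be the number of distinct partitions of $Q$ into triples given by the cosets of a threefold lattice. Put $w(q)=\theta^{2q}$ for $q>0$ and $w(q)=\theta^{|q|}$ for $q<0$. We complete the definition~\eqref{eq:kappa} by setting, when $3\mid n$,
\begin{equation}\label{eq:kappa0}
 \kappa_d(n)=(d-1)!\sum_{a\in(\ZZ\setminus\{0\})^d}
 \frac{3^{|\{i:\,3\mid a_i\}|}-1}{2}\,w(a_1\cdots a_d).
\end{equation}

\begin{theorem}\label{thm:expansion}
For every $d\ge1$,
\[
 T(n,d)=\bigl(R_d(n)+\kappa_d(n)+O(e^{-cn})\bigr)3^{n^d/3}.
\]
The function $R_d$ agrees with a quasi-polynomial for large $n$, and vanishes when $3\nmid n$. When $3\mid n$, we have $R_1(n)=1$, $R_2(n)=2n-2$ and $R_d(n)=(d!+O(1/n))n^{\binom d2}$ for $d\ge2$.
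\end{theorem}

\noindent Here a \emph{quasi-polynomial} is a function that is a polynomial on each residue class to some fixed modulus. Theorem~\ref{thm:expansion} contains Theorem~\ref{thm:count}. For $d=1$ the series are geometric, and $T(n,1)/3^{\lfloor n/3\rfloor}$ tends to $217/17$, $312/17$ and $450/17$ in the three residue classes, in agreement with~\cite{GLT}.

The second part of the following corollary was conjectured in~\cite{BKT}.

\begin{cor}\label{cor:random}
Let $d\ge1$, and let $A\subseteq Q$ be a uniformly random tile.
\begin{enumerate}
\item With probability $1-O(e^{-cn})$, $A$ is a lattice tile.
\item Fix a finite $U\subseteq\ZZ^d$, and let $x\in Q$ be uniform and independent of $A$. As $n\to\infty$, the indicators of the events $x+u\in A$, $u\in U$, converge jointly in law to independent Bernoulli variables of mean $1/3$.
\end{enumerate}
\end{cor}

We start from two ideas in the earlier papers. As in~\cite{BKT}, a tile meets each set $Q\cap(x-Z)$ exactly once. As in~\cite{GLT}, it is therefore a maximal independent set in one of polynomially many graphs, and the stability theorem of Kahn and Park~\cite{KP} shows that the relevant graphs consist mostly of isolated triangles. In~\cite{GLT} these triangles are then classified geometrically for $d\le2$.

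Our argument takes a different route from this point. We show that the edges of the triangles are periods of the whole tiling. If $L$ is the group of periods, the image of $Q$ in the group ring of $\ZZ^d/L$ is then a product of $d$ geometric sums that has very few terms modulo $3$. If this product is nonzero modulo $3$, comparing the corners of the cube with the corners of the error term shows that $L$ is notched. If it is zero, the zero-divisor lemma from Haj\'os's proof of Minkowski's conjecture~\cite{Hajos}, applied in characteristic $3$, produces a threefold lattice. The groups $K(\sigma,a)$ themselves are the lattices that tile space by notched and extended cubes, found by Stein~\cite{Stein} and Kolountzakis~\cite{Kol}. The stability of lattice cube tilings is also the subject of a recent preprint of Frijio~\cite{Frijio}, which we do not use.

\paragraph{Organisation.} Section~\ref{sec:periods} finds the periods, and Section~\ref{sec:notched} treats notched lattices. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}. We study $R_d$ in Section~\ref{sec:threefold} and complete the remaining proofs in Section~\ref{sec:count}. Section~\ref{sec:conc} lists some questions.

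\section{Periods of a typical tiling}\label{sec:periods}

Fix $\delta\in(0,1/12)$, sufficiently small in terms of $d$, and put $m=\lfloor\delta n\rfloor$. We write $\|\cdot\|$ for the maximum norm.

\begin{defn}
Let $L$ be a subgroup of $\ZZ^d$, possibly of infinite index. An \emph{$L$-class} is a nonempty set of the form $Q\cap(x+L)$. We call $L$ \emph{balanced} if all but at most $m$ points of $Q$ lie in $L$-classes of size three.

A tiling $\ZZ^d=A\oplus Z$ with $A\subseteq Q$ is \emph{regular} if $|A|>N/10$ and, for its \emph{period group} $L=\{y:Z+y=Z\}$, all but at most $m$ points of $Q$ lie in $L$-classes that have size three and meet $A$.
\end{defn}

The period group of a regular tiling is balanced. Note also that $A$ meets each coset of the period group at most once. The aim of this section is the following.

\begin{prop}\label{prop:regular}
All but $O(e^{-cn}3^{N/3})$ tiles $A\subseteq Q$ have a regular tiling.
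\end{prop}

\subsection{Stability for transversals}

An \emph{induced triangle matching} of a graph is an induced subgraph all of whose components are triangles.

\begin{theorem}[Kahn--Park~{\cite[Theorem 1.3]{KP}}]\label{thm:KP}
For every $\eps>0$ there is $\gamma>0$ such that the following holds. If every induced triangle matching of a graph on $b$ vertices covers fewer than $(1-\eps)b$ vertices, then the graph has at most $e^{-\gamma b}3^{b/3}$ maximal independent sets.
\end{theorem}

Let $\mathcal H$ be a set of nonempty subsets of $Q$, called \emph{edges}, with union $Q$. A \emph{transversal} is a subset of $Q$ that meets every edge exactly once. An edge is \emph{free} if it has size three and is disjoint from all other edges. Let $\Gamma(\mathcal H)$ be the graph on $Q$ in which two points are adjacent if they lie in a common edge.

\begin{lemma}\label{lem:stability}
Suppose that $\Gamma(\mathcal H)$ has maximum degree at most $\Delta$ and that $b$ points lie in no free edge. Then $\mathcal H$ has at most $e^{-\gamma b}3^{N/3}$ transversals, where $\gamma=\gamma(\Delta)>0$.
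\end{lemma}
\begin{proof}
A transversal is a maximal independent set of $\Gamma(\mathcal H)$, and we bound the choices for it on the components. A free edge is a triangle component and gives three choices. Any other triangle component contains an edge of $\mathcal H$ of size at most two, so it gives at most two choices.

Let $\Gamma'$ be the union of the remaining components, and suppose it has $b'>0$ vertices. If an induced triangle matching of $\Gamma'$ misses $u$ vertices, then each of its triangles has a neighbour among them, so $b'\le(1+3\Delta)u$. Thus Theorem~\ref{thm:KP} applies to $\Gamma'$ with $\eps=1/(2+3\Delta)$. Multiplying the bounds proves the lemma.
\end{proof}

If $\ZZ^d=A\oplus Z$ with $A\subseteq Q$ and $|A|>N/10$, then comparing volumes shows that, for each integer $k\ge1$,
\begin{equation}\label{eq:sparse}
 \text{a box with at most $kn$ points on each side contains at most $10(k+1)^d$ points of $Z$.}
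\end{equation}
So $Z$ has only polynomially many possible local patterns. To obtain global periods, we record the pattern near the origin together with the patterns near a few witnesses, which may be arbitrarily far away.

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
By the entropy bound for binomial sums, at most $2^{0.47N}$ subsets of $Q$ have size at most $N/10$. Since $2^{0.47}<3^{1/3}$, we may ignore them. For each remaining tile $A$, choose a tiling $A\oplus Z$ with $0\in Z$, and let $L$ be its period group. For $z\in Z$ put $Z_z=(Z-z)\cap(Q-Q)$. By~\eqref{eq:sparse}, $|Z_z|=O(1)$.

For every $y\in Z_0\setminus L$, choose a \emph{witness} $z\in Z$ such that $z+y\notin Z$ or $z-y\notin Z$. Let $W$ consist of $0$ and these witnesses, so $|W|=O(1)$. Define
\[
 E_x=Q\cap(x-Z),\qquad \mathcal H=\{E_{z+u}:z\in W,\ u\in Q\}.
\]
Then $A$ is a transversal of $\mathcal H$. For $z\in W$ and $u\in Q$ we have $u\in E_{z+u}=Q\cap(u-Z_z)$. Hence $\mathcal H$ is determined by $\{Z_z:z\in W\}$, and there are $n^{O(1)}$ possibilities for it. Adjacent vertices of $\Gamma(\mathcal H)$ differ by an element of $\bigcup_{z\in W}(Z_z-Z_z)$, so the degrees are $O(1)$. By Lemma~\ref{lem:stability}, those $\mathcal H$ with more than $m$ points outside free edges account for at most $n^{O(1)}e^{-\gamma m}3^{N/3}$ tiles.

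It now suffices to show that every free edge $E$ is an $L$-class. Let $u,v\in E$ and $y=u-v$. For each $z\in W$, the edge $E_{z+u}$ contains $u$ and so equals $E$. It therefore contains $v$, which means that $z+y\in Z$. By symmetry $z-y\in Z$. Taking $z=0$ shows that $y\in Z_0$, and no $z\in W$ is a witness for $y$, so $y\in L$. Conversely, if $v'\in Q$ and $u-v'\in L\subseteq Z$, then $v'\in E_u=E$.
\end{proof}

\subsection{The cube in the group ring}

Given a subgroup $L$, write $G=\ZZ^d/L$ multiplicatively, let $\pi:\ZZ^d\to G$ be the quotient map, and put $g_i=\pi(e_i)$. For $I\subseteq[d]$, let $\ZZ^I$ be the group generated by the $e_i$ with $i\in I$, and put $G_I=\pi(\ZZ^I)$. We view elements of $\ZZ[G]$ as finitely supported functions on $G$, acting on all functions by convolution. Subsets are identified with their indicator functions, and $\one$ is the constant function.

For $k\ge1$, put
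\[
 S_k(g)=1+g+\dots+g^{k-1},\qquad S_{-k}(g)=-(g^{-1}+\dots+g^{-k}),
\]
so that $(1-g)S_k(g)=1-g^k$ for either sign of $k$. The element
\[
 F_L=\prod_{i=1}^dS_n(g_i)
\]
records the number of points of $Q$ in each coset of $L$, and
\begin{equation}\label{eq:corners}
 F_L\prod_{i=1}^d(1-g_i)=\prod_{i=1}^d(1-g_i^n).
\end{equation}

\begin{obs}\label{obs:short}
A balanced subgroup contains no vector $y$ with $0<\|y\|\le n/6$.
\end{obs}
\begin{proof}
Otherwise at least $(n/2)^d>m$ points $x$ satisfy $x,x+y,x+2y,x+3y\in Q$, and these lie in classes of size at least four.
\end{proof}

\begin{obs}\label{obs:order}
If $\prod_{i=1}^r(1-h_i)=0$ in $\ZZ[G]$ or in $\FF_3[G]$, where $h_i\in G$ and $r\le d$, then some $h_i$ has order at most $2^d$.
\end{obs}
\begin{proof}
Take the least $i$ with $\prod_{j\le i}(1-h_j)=0$. The support of $\prod_{j<i}(1-h_j)$ is nonempty, has at most $2^d$ elements, and is invariant under multiplication by $h_i$.
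\end{proof}

\section{Notched lattices}\label{sec:notched}

In this section we classify the balanced subgroups with $F_L\not\equiv0\pmod3$. We first describe the cosets of $K(\sigma,a)$. Part~(ii) below is a discrete form of the tilings by notched and extended cubes~\cite{Stein,Kol}, and its proof follows the Fourier approach of~\cite{Kol}.

\begin{lemma}\label{lem:notched}
Let $K=K(\sigma,a)$ with $\|a\|\le n/10$, and put $q=a_1\cdots a_d$.
\begin{enumerate}
\item Every nonzero vector of $K$ has norm at least $n-\|a\|$. The index of $K$ is the product of $n^{|C|}-\prod_{i\in C}a_i$ over the cycles $C$ of $\sigma$.
\item If $\sigma$ is a $d$-cycle, then $F_K=\one+\sgn(q)B$, where $B$ is the injective image of a box whose side lengths are the $|a_i|$ in some order.
\item If moreover $K$ has index $3$ in $\Lambda\subseteq\ZZ^d$, then $|q|$ of the $(N-q)/3$ cosets of $\Lambda$ contain $3+\sgn(q)$ points of $Q$, and the others contain three. Every nonzero vector of $\Lambda$ has norm at least $3n/10$, and $\Lambda$ determines $(\sigma,a)$.
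\end{enumerate}
\end{lemma}
\begin{proof}
If $|t_j|=\|t\|$, then the $j$-th coordinate of $\sum_it_i(ne_i-a_ie_{\sigma(i)})$ has absolute value at least $(n-\|a\|)\|t\|$. The index is found by expanding the determinant. This proves~(i).

For~(ii), it suffices to prove that, in the group ring of $\ZZ^d/K$,
\[
 \prod_iS_n(g_i)=\one+\prod_iS_{a_i}(g_{\sigma(i)});
\]
injectivity follows from~(i). The two sides agree at the trivial character, since the index is $N-q$. Let $\chi$ be a nontrivial character and put $z_i=\chi(g_i)$, so $z_i^n=z_{\sigma(i)}^{a_i}$ and $\chi(\one)=0$. If no $z_i$ equals $1$, both products take the value $\prod_i(1-z_i^n)/\prod_i(1-z_i)$. Otherwise, following the cycle, we find $i$ with $z_i\ne1=z_{\sigma(i)}$ and $j$ with $z_j=1\ne z_{\sigma(j)}$. Then $S_n(z_i)=0$ and $S_{a_j}(z_{\sigma(j)})=0$, so both products vanish.

In~(iii), the norm bound follows from $3\Lambda\subseteq K$. So the box also injects into $\ZZ^d/\Lambda$, and the sizes of the classes follow from~(ii). Finally, $a_ie_{\sigma(i)}$ is the only vector of norm at most $n/10$ in $ne_i+\Lambda$.
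\end{proof}

\begin{obs}\label{obs:corners}
If a finite nonempty set $V\subseteq\ZZ^d$ meets no axis-parallel line in exactly one point, then $|V|\ge2^d$. Equality holds only if $V$ is a product of $d$ sets of size two.
\end{obs}
\begin{proof}
Induct on $d$. At least two slices $V\cap\{x_d=t\}$ are nonempty, and each satisfies the hypothesis in dimension $d-1$. In the case of equality there are exactly two, and the lines in direction $e_d$ show that they have the same projection.
\end{proof}

\begin{prop}\label{prop:notched}
If $L$ is balanced and the size of some $L$-class is not divisible by $3$, then $L$ is a notched lattice.
\end{prop}
\begin{proof}
We first find a subgroup $K(\sigma,a)$ of $L$. Let $f\in\FF_3[G]$ be the reduction of $F_L$. It is nonzero and has at most $m$ terms. Join two elements of its support if their ratio lies in $\pi(\{-1,0,1\}^d)$. Using a spanning tree, lift each component $Y$ of this graph to a set $\widetilde Y\subseteq\ZZ^d$ of diameter at most $m-1$. Lift the restriction of $f$ to $Y$ to a Laurent polynomial $f_Y\in\FF_3[x_1^{\pm1},\dots,x_d^{\pm1}]$ with support $\widetilde Y$.

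The support $V_Y$ of $f_Y\prod_i(1-x_i)$ is nonempty, and the coefficients of this polynomial sum to zero along every axis-parallel line. So Observation~\ref{obs:corners} applies to $V_Y$. Since $V_Y\subseteq\widetilde Y+\{0,1\}^d$, it has diameter at most $m$, and $\pi$ is injective on it by Observation~\ref{obs:short}. The sets $\pi(V_Y)$ for distinct components are disjoint, by the definition of the graph. Hence, modulo $3$, the left side of~\eqref{eq:corners} has exactly $\sum_Y|V_Y|$ terms. The right side has at most $2^d$ terms. It follows that there is a single component, that $V=V_Y$ is a product of sets of size two, and that
\[
 \pi(V)=\pi(\{0,n\}^d).
\]
After translating by an element of $L$, we have $V=\prod_j\{0,\beta_j\}$ with $1\le|\beta_j|\le m$. The $2^d$ points of $\{0,n\}^d$ have distinct images, so there are nonzero $u_i\in V$ with $\pi(u_i)=\pi(ne_i)$. For $i\ne j$, there is $v\in V$ with $u_i+u_j-v\in L$. This vector has norm at most $2m\le n/6$, so it is zero. Thus $u_i+u_j\in V$, which forces $u_i$ and $u_j$ to have disjoint supports. As there are $d$ of these vectors, $u_i=a_ie_{\sigma(i)}$ for a permutation $\sigma$ and integers with $1\le|a_i|\le m$. Therefore $L$ contains $K=K(\sigma,a)$.

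Next we compute $[L:K]$. By Lemma~\ref{lem:notched}(i), $K$ has index $(1+O(\delta))N$, and the points of $\{0,\dots,n-m-1\}^d$ lie in distinct cosets of $K$. So only $O(\delta N)$ cosets of $K$, and hence of $L$, miss $Q$. Since there are $N/3+O(m)$ $L$-classes, $L$ has index $(1/3+O(\delta))N$. As $\delta$ is small, $[L:K]=3$.

It remains to show that $\sigma$ is a $d$-cycle. The group $\ZZ^d/K$ is the direct sum of the groups $\ZZ^C/K_C$, where $C$ runs over the cycles and $K_C=K\cap\ZZ^C$; we write these groups additively. Applying Lemma~\ref{lem:notched}(ii) to each cycle gives
\[
 F_K(x)=\prod_C\bigl(1\pm B_C(x_C)\bigr),
\]
where $B_C$ is the image of a nonempty box with sides at most $m$. Write $L/K=\{0,\pm\omega\}$, and choose $C$ with $\omega_C\ne0$. Three times any lift of $\omega_C$ is a nonzero vector of $K_C$, so every lift has norm at least $3n/10>m$. Fix $x_C\in B_C$; then $x_C\pm\omega_C\notin B_C$.

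For each other cycle $D$, choose $x_D\notin B_D+\{0,\pm\omega_D\}$, which can be done in at least $n^{|D|}-4m^{|D|}\ge n/2$ ways. The coset of $L$ containing the resulting point $x$ has
\[
 F_K(x)+F_K(x+\omega)+F_K(x-\omega)=3\pm1
\]
points of $Q$. Distinct choices give distinct cosets, since $x_C$ is fixed and $\omega_C\ne0$. A second cycle would therefore give at least $n/2>m$ classes of size two or four, which is impossible. So $\sigma$ is a $d$-cycle. Finally, Lemma~\ref{lem:notched}(iii) and balancedness give $|a_1\cdots a_d|\le m\le n/10$.
\end{proof}

\section{Typical structure in all dimensions}\label{sec:structure}

We now consider regular tilings with $F_L\equiv0\pmod3$. We show first that there are no exceptional classes at all, and then that the classes come from a threefold lattice. Write $\bar A=\pi(A)$ and $\bar Z=\pi(Z)$. As $L$ is the period group, the tiling equation becomes $\bar A\bar Z=\one$.

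\begin{lemma}\label{lem:exact}
If $A\oplus Z$ is a regular tiling whose period group $L$ satisfies $F_L\equiv0\pmod3$, then $F_L=3\bar A$.
\end{lemma}
\begin{proof}
Write $F_L=3(\bar A+\xi)$. The function $\xi$ is nonnegative, and its support has at most $m$ elements by regularity. By~\eqref{eq:corners} and Observation~\ref{obs:order}, $g_i^{kn}=1$ for some $i$ and some $1\le k\le2^d$. Then $S_k(g_i^n)S_n(g_i)=S_{kn}(g_i)$ is invariant under $g_i$, and hence so is
\[
 S_k(g_i^n)F_L\bar Z=3k\cdot\one+3\phi,\qquad\text{where }\phi=S_k(g_i^n)\,\xi\bar Z.
\]
Suppose that $\xi\ne0$. By nonnegativity $\phi\ne0$, so its support contains a whole coset $\mathcal O$ of $\langle g_i\rangle$. We have $n/6<|\mathcal O|\le kn$ by Observation~\ref{obs:short}. On the other hand, the support of $\phi$ is covered by $km$ translates of $\bar Z$. Since $\mathcal O$ is the image of a segment of at most $kn$ points and $\pi^{-1}(\bar Z)=Z$, each translate meets $\mathcal O$ in at most $10(k+1)^d$ points, by~\eqref{eq:sparse}. Thus $n/6<10k(k+1)^dm$, which is false for small $\delta$.
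\end{proof}

\subsection{Haj\'os's lemma in characteristic three}

The next lemma is the zero-divisor lemma of Haj\'os~\cite{Hajos}; see also~\cite{SS}. It is usually stated over $\ZZ$. We give the classical argument to show that it holds over $\FF_3$.

Let $\len(t)$ be the number of prime factors of $t$, counted with multiplicity. A \emph{factor with base $b\in G$} is an element of the form $1-b$, or $S_p(b)$ with $p$ prime.

\begin{lemma}\label{lem:hajos}
Let $B$ be a subgroup of an abelian group $G$, and let $0\ne u\in\FF_3[B]$. Let $P_1,\dots,P_r$ be factors with bases $b_1,\dots,b_r$. Suppose that $uP_1\cdots P_r=0$ in $\FF_3[G]$, and that this fails if any $P_j$ is omitted. Then $B$ has finite index in $H=\langle B,b_1,\dots,b_r\rangle$, and $\len([H:B])\le r-1$.
\end{lemma}
\begin{proof}
A factor whose base has infinite order is not a zero divisor, and could be omitted. So every $b_j$ has finite order, and $[H:B]$ is finite. Give $1-b$ the weight $\ord(b)$ and $S_p(b)$ the weight $\ord(b)+1$. We induct on $r$ and, for fixed $r$, on the weight of $P_r$.

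Let $r=1$. If $u(1-b)=0$, then $u=ub$, so $b\in B$. If $uS_p(b)=0$, then $u(1-b^p)=0$, so $b^p\in B$. Again $b\in B$, as otherwise $u,ub,\dots,ub^{p-1}$ would be supported on distinct cosets of $B$ and could not sum to zero.

Let $r\ge2$, and put $H_J=\langle B,b_j:j\in J\rangle$. For $\emptyset\ne J\subsetneq[r]$, apply the induction hypothesis to the nonzero element $u\prod_{j\in J}P_j$ of $\FF_3[H_J]$ and the remaining factors. This gives $\len([H:H_J])\le r-|J|-1$. It therefore suffices to find one such $J$ with $\len([H_J:B])\le|J|$.

If $P_r=S_p(b_r)$, we use this prime $p$. If $P_r=1-b_r$, then $b_r\ne1$ by minimality, and we let $p$ be a prime dividing $\ord(b_r)$. In both cases $P'=1-b_r^p$ is a multiple of $P_r$ and has smaller weight. Choose a minimal $J'\subseteq[r-1]$ with $uP'\prod_{j\in J'}P_j=0$. The factor $P'$ cannot be omitted either, so by induction
\[
 \len([\langle H_{J'},b_r^p\rangle:B])\le|J'|.
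\]
If $J'\ne\emptyset$, take $J=J'$. Otherwise $b_r^p\in B$, and we take $J=\{r\}$.
\end{proof}

\begin{prop}\label{prop:threefold}
If $A\oplus Z$ is a regular tiling whose period group $L$ satisfies $F_L\equiv0\pmod3$, then $\ZZ^d=A\oplus\Lambda$ for a threefold lattice $\Lambda$.
\end{prop}
\begin{proof}
Write $n=p_1\cdots p_s$ as a product of primes, and put $n_j=p_1\cdots p_{j-1}$. By Lemma~\ref{lem:exact},
\begin{equation}\label{eq:primes}
 3\bar A=F_L=\prod_{i=1}^d\prod_{j=1}^sS_{p_j}(g_i^{n_j}).
\end{equation}
Every factor has nonnegative coefficients and a positive coefficient at the identity. So enlarging a subproduct never decreases a coefficient.

Choose a minimal subproduct $F'$ of~\eqref{eq:primes} that vanishes modulo $3$. Suppose it has $r$ factors, and let $H$ be the group generated by their bases. By Lemma~\ref{lem:hajos}, with $u=1$ and $B$ trivial, $H$ is finite and $\len(|H|)\le r-1$. Since $F'\le3\bar A$, we have $F'=3X$ for a set $X\subseteq H$. Here $3|X|$ is a product of $r$ primes, so $\len(|X|)=r-1$.

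If $F''$ is the product of the other factors, then $X\cdot(F''\bar Z)=\bar A\bar Z=\one$. Summing this identity over $H$ shows that $|X|$ divides $|H|$. Comparing the numbers of prime factors, we conclude that $X=H$.

Let $I$ be the set of indices $i$ occurring in $F'$. For $i\in I$, let $k_i$ be the least $n_j$ for which the factor indexed by $(i,j)$ belongs to $F'$. Then $F'\prod_{i\in I}S_{k_i}(g_i)$ is a subproduct of $\prod_{i\in I}S_n(g_i)$. It is at least $3$ everywhere on $G_I$, because $F'=3H$ and $g_i^{k_i}\in H$ for $i\in I$. As $\prod_{i\in I}S_n(g_i)\le F_L\le3\cdot\one$, we obtain
\[
 \prod_{i\in I}S_n(g_i)=3G_I.
\]
In other words, every coset of $L\cap\ZZ^I$ in $\ZZ^I$ contains three points of $\{0,\dots,n-1\}^I$. Thus
\[
 \Lambda=(L\cap\ZZ^I)+n\ZZ^{[d]\setminus I}
\]
is threefold. Each $\Lambda$-class lies in a coset of $L\cap\ZZ^I$, and all $L$-classes have size three. So the $\Lambda$-classes are the $L$-classes, and $A$ meets each of them exactly once.
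\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Proposition~\ref{prop:regular}, we may assume that $A$ has a regular tiling, with period group $L$. If $F_L\equiv0\pmod3$, apply Proposition~\ref{prop:threefold}. Otherwise $L$ is notched, by Proposition~\ref{prop:notched}. Then $|G|\le(N+n/10)/3$, while $|\bar A|\ge(N-m)/3>|G|/2$. Since $|\bar A||\bar Z|=|G|$, we get $\bar A=G$, that is, $\ZZ^d=A\oplus L$.
\end{proof}

\section{Counting threefold lattices}\label{sec:threefold}

We prove the assertions about $R_d$ in Theorem~\ref{thm:expansion}. Clearly $R_d(n)=0$ if $3\nmid n$, and $R_1(n)=1$ if $3\mid n$. So assume in this section that $d\ge2$ and $3\mid n$. In high dimensions a threefold lattice need not contain any of the vectors $ne_i$, as shown by Robinson~\cite{Robinson}. We will see that such examples affect only the lower-order terms.

Given an ordering of the coordinates, a lattice $\Lambda$ has a unique \emph{Hermite matrix} $M$. This is an upper triangular integer matrix whose columns $v_1,\dots,v_d$ generate $\Lambda$, with positive diagonal $(t_1,\dots,t_d)$ and $0\le M_{ij}<t_i$ for $i<j$. The entry $t_i$ is the order of $g_i$ in $G/G_{[i-1]}$.

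Suppose that $\Lambda$ is threefold and $J\subsetneq[d]$. Projecting the identity $F_\Lambda=3\cdot\one$ to $G/G_J$ shows that $\prod_{i\notin J}S_n(g_i)$ is constant on this quotient. Hence
\begin{equation}\label{eq:quotient}
 \prod_{i\notin J}(1-g_i^n)=0\qquad\text{in }\ZZ[G/G_J].
\end{equation}
Applying Observation~\ref{obs:order} repeatedly, we can order the coordinates so that $t_i\mid k_in$ with $1\le k_i\le2^d$ for every $i$. Since $\prod_it_i=N/3$, the positive integers $k_in/t_i$ have bounded product. So $(t_1/n,\dots,t_d/n)$ belongs to a finite set $\mathcal D$, depending only on $d$, of positive rational vectors whose entries have product $1/3$.

Call a pair consisting of an ordering and a Hermite matrix \emph{admissible} if its diagonal belongs to $n\mathcal D$. We have shown that every threefold lattice comes from an admissible pair. In an admissible matrix all entries are $O(n)$ and the diagonal entries are $\Theta(n)$.

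\begin{lemma}\label{lem:R-upper}
We have $R_d(n)\le(d!+O(1/n))n^{\binom d2}$.
\end{lemma}
\begin{proof}
Fix an ordering and a diagonal in $n\mathcal D$, and consider the threefold lattices with these data.

Suppose first that $t_j\nmid n$ for some $j$. In~\eqref{eq:quotient} with $J=[j-1]$, the term $1$ must cancel. So some vector $Mr$ with $r\in\ZZ^d$ has last coordinates $(n\eps_j,\dots,n\eps_d)$, where the $\eps_i\in\{0,1\}$ are not all zero. Let $l$ be the largest index with $\eps_l=1$. Then $r_i=0$ for $i>l$ and $r_lt_l=n$, so $l>j$ and $r_l\ne0$. Back substitution shows that $r_j,\dots,r_l=O(1)$. For each of the $O(1)$ choices of these integers and of the $\eps_i$, the equation
\[
 r_jt_j+r_{j+1}M_{j,j+1}+\dots+r_lM_{jl}=n\eps_j
\]
determines $M_{jl}$ from the other entries. This case gives $O(n^{\binom d2-1})$ lattices.

Otherwise every $t_i$ divides $n$, so one entry $t_j$ equals $n/3$ and the others equal $n$. Reducing coordinates in the order $j,j-1,\dots,1$ shows that the classes of $\langle v_1,\dots,v_j\rangle$ already have size three. So the partition depends only on the first $j$ columns, and there are at most $n^{\binom j2}$ partitions. This is at most $n^{\binom d2-1}$ unless $j=d$. Summing over the $d!$ orderings and the $O(1)$ diagonals proves the lemma.
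\end{proof}

For the lower bound we use the lattices of~\cite[Section 5]{GLT}, in all orderings.

\begin{lemma}\label{lem:R-lower}
We have $R_d(n)\ge(d!-O(1/n))n^{\binom d2}$. Moreover, $R_2(n)=2n-2$.
\end{lemma}
\begin{proof}
Take any ordering and a Hermite matrix with diagonal $(n,\dots,n,n/3)$ such that
\[
 M_{id}\ne0\qquad\text{and}\qquad n\nmid3M_{i,i+1}\qquad\text{for all }i<d.
\]
There are $(d!-O(1/n))n^{\binom d2}$ such pairs. Each gives a threefold lattice $\Lambda$, again by reducing one coordinate at a time. We show that the partition determines the pair.

The partition determines $\Lambda\cap(Q-Q)$, and we claim that this set generates $\Lambda$. It contains $v_d$. For $j<d$, the $j$-th coordinate of $v_d-v_j$ lies strictly between $-n$ and $0$, and its later coordinates are those of $v_d$. So $v_d-v_j$ can be moved into $Q-Q$ by adding an integer combination of $v_1,\dots,v_{j-1}$. The claim follows by induction on $j$.

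Next, for each $j$, the only index $i\ge j$ with $ne_i\in\Lambda+\ZZ^{[j-1]}$ is $i=j$. Indeed, $i=j$ has this property. If $i>j$ had it, a corresponding vector $Mr$ would have $r_l=0$ for $l>i$ and $r_i\in\{1,3\}$. Its coordinate $i-1$ would then give $n\mid r_iM_{i-1,i}$, which we excluded. So $\Lambda$ determines the ordering, one coordinate at a time, and then also $M$.

Finally, let $d=2$. By~\eqref{eq:quotient}, $1+g_1^ng_2^n=g_1^n+g_2^n$, so in some ordering $g_1^n=1$. Then $t_1\mid n$, and~\eqref{eq:quotient} with $J=\{1\}$ gives $t_2\mid n$. It follows that each partition comes from a lattice $\langle(n,0),(b,n/3)\rangle$ with $0\le b<n$, or from its image under exchanging the coordinates. (The diagonal $(n/3,n)$ gives the image of the partition with $b=0$.) Each of these two families has $n$ distinct partitions, and they share exactly those with $b\in\{n/3,2n/3\}$.
\end{proof}

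We use the following one-parameter case of a theorem of Woods~\cite{Woods}. Let $\varphi(n,y_1,\dots,y_k)$ be a first-order formula over $(\mathbb N,+,\le)$ that has finitely many solutions $y$ for each $n$. Then the number of solutions agrees with a quasi-polynomial for large $n$.

\begin{lemma}\label{lem:R-quasi}
The function $R_d$ agrees with a quasi-polynomial for large $n$.
\end{lemma}
\begin{proof}
Encode a pair by the entries of $M$ and an integer in $[d!]$. Admissibility is a finite Boolean combination of linear conditions on $n$ and this code. By back substitution, there is a finite set $\mathcal E\subseteq\ZZ^d$, independent of $n$, containing every $r\in\ZZ^d$ with $Mr\in Q-Q$ for some admissible $M$.

An admissible pair gives a lattice of index $N/3$. This lattice is therefore threefold if and only if, for every $x\in Q$, exactly three $r\in\mathcal E$ satisfy $x+Mr\in Q$. Two such pairs give the same partition if and only if their sets $M\mathcal E\cap(Q-Q)$ agree in the original coordinates. Since $\mathcal E$ is fixed, both conditions are first-order over $(\mathbb N,+,\le)$. Hence so is the condition that a code is admissible, threefold, and lexicographically least among the codes giving its partition. This condition has $R_d(n)$ solutions.
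\end{proof}

\section{Counting tiles}\label{sec:count}

Let $d\ge1$ again be arbitrary. Let $\mathcal L$ consist of all notched lattices, together with one threefold lattice for each of the $R_d(n)$ partitions. Then $|\mathcal L|=n^{O(1)}$. For $\Lambda\in\mathcal L$, let $\mathcal F_\Lambda$ be the family of sets $A\subseteq Q$ with $\ZZ^d=A\oplus\Lambda$. These are the sets that pick one point from each $\Lambda$-class. A second application of Proposition~\ref{prop:notched} shows that the families barely overlap.

\begin{lemma}\label{lem:overlap}
For distinct $\Lambda,\Lambda'\in\mathcal L$, we have $|\mathcal F_\Lambda\cap\mathcal F_{\Lambda'}|\le e^{-cn}3^{N/3}$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ consist of all $\Lambda$-classes and all $\Lambda'$-classes. These have size at most four, so $\Gamma(\mathcal H)$ has maximum degree at most six. A free edge is a class of both lattices, and hence of $L=\Lambda\cap\Lambda'$. By Lemma~\ref{lem:stability}, it suffices to show that $L$ is not balanced.

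If the size of every $L$-class were divisible by $3$, then $\Lambda$ and $\Lambda'$ would both have the same classes as $L$, all of size three. They would then be threefold with the same partition, contrary to the choice of $\mathcal L$. So if $L$ is balanced, it is notched by Proposition~\ref{prop:notched}, and has index at most $(N+n/10)/3$. Both $\Lambda$ and $\Lambda'$ have index at least $(N-n/10)/3$, which is more than half of this. Hence $\Lambda=L=\Lambda'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:expansion}]
Theorem~\ref{thm:structure} and Lemma~\ref{lem:overlap} give
\[
 T(n,d)=\sum_{\Lambda\in\mathcal L}|\mathcal F_\Lambda|+O(e^{-cn}3^{N/3}).
\]
The threefold lattices contribute $R_d(n)3^{N/3}$. By Lemma~\ref{lem:notched}(iii), a notched lattice has a unique pair $(\sigma,a)$ and, with $q=a_1\cdots a_d$,
\[
 |\mathcal F_\Lambda|=3^{(N-q)/3-|q|}\,(3+\sgn q)^{|q|}=w(q)\,3^{N/3}.
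\]

The notched lattices with a given pair correspond to the subgroups of order $3$ in $\ZZ^d/K(\sigma,a)$. There are $(3^\nu-1)/2$ of them, where $\nu$ is the corank modulo $3$ of the generating matrix of $K(\sigma,a)$. Equivalently, $\nu$ is the dimension of the space of $t\in\FF_3^d$ satisfying
\[
 nt_{\sigma(i)}=a_it_i\qquad\text{for all }i\in[d].
\]
If $3\mid n$, then $\nu=|\{i:3\mid a_i\}|$. If $3\nmid n$, then $t_1$ determines $t$, so $\nu\le1$, with equality exactly when $3$ divides the determinant $N-q$.

There are $(d-1)!$ choices of $\sigma$, and $2^{d-1}\tau_d(|q|)$ vectors $a$ with product $q$. So the notched lattices contribute $3^{N/3}$ times the series~\eqref{eq:kappa} or~\eqref{eq:kappa0}, truncated to $|q|\le n/10$. Since $\tau_d(|q|)\le|q|^d$ and $w(q)\le\theta^{|q|}$, the series converges and its tail is $O(e^{-cn})$. This proves the formula for $T(n,d)$ in Theorem~\ref{thm:expansion}. The assertions about $R_d$ were proved in Section~\ref{sec:threefold}, and Theorem~\ref{thm:count} follows.
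\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
By Theorem~\ref{thm:expansion}, $T(n,d)=\Omega(3^{N/3})$, so~(i) follows from Theorem~\ref{thm:structure}.

For~(ii), choose $\Lambda\in\mathcal L$ with probability proportional to $|\mathcal F_\Lambda|$, and then choose a uniform point independently from each $\Lambda$-class. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:overlap}, the resulting set is within $O(e^{-cn})$ of a uniform tile in total variation. Since $\sum_{q\ne0}|q|^{d+1}w(q)<\infty$, the expected number of points in classes of size other than three is $O(1)$. So with probability $1-O_U(1/n)$, every point of $x+U$ lies in a class of size three. These classes are distinct, because $\Lambda$ has no nonzero vector of norm at most $n/6$. Conditionally on such $\Lambda$ and $x$, the points of $x+U$ are chosen independently, each with probability $1/3$.
\end{proof}

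\section{Concluding remarks}\label{sec:conc}

Our classification allows $\delta n$ exceptional points in the cube, which is the source of the error term $e^{-cn}$. The true proportion of non-lattice tiles may be much smaller. Even for $d=1$ we have not determined its exponential rate, which is also asked for in~\cite{GLT}.

\begin{question}
For which $d\ge2$ is the proportion of non-lattice tiles in $[n]^d$ at most $e^{-cn^d}$?
\end{question}

The lower-order terms of $R_d$ reflect the classification of threefold lattice tilings by cubes, which becomes intricate in high dimensions~\cite{Robinson}.

\begin{question}
For $d\ge3$, what are the least period and the remaining coefficients of the quasi-polynomial $R_d$?
\end{question}

\begin{thebibliography}{XHW{+}26}

\bibitem[BKT26]{BKT}
I.~Benjamini, G.~Kozma and E.~Tzalik, The number of tiles of $\ZZ^d$, arXiv:2303.07956, revised version, 2026.

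\bibitem[CM99]{CM}
E.~M. Coven and A.~Meyerowitz, Tiling the integers with translates of one finite set, \emph{J. Algebra} 212 (1999), 161--174.

\bibitem[Fri26]{Frijio}
D.~Frijio, Quantitative Haj\'os theory and sharp stability of lattice cube tilings, arXiv:2611.38251, 2026.

\bibitem[GLT26]{GLT}
A.~Ghosal, J.~Lim and E.~Tzalik, On the number of tiles in $[n]^d$, arXiv:2611.05321, 2026.

\bibitem[GT24]{GT}
R.~Greenfeld and T.~Tao, A counterexample to the periodic tiling conjecture, \emph{Ann. of Math.} 200 (2024), 301--363.

\bibitem[Haj42]{Hajos}
G.~Haj\'os, \"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter, \emph{Math. Z.} 47 (1942), 427--467.

\bibitem[Kol98]{Kol}
M.~N. Kolountzakis, Lattice tilings by cubes: whole, notched and extended, \emph{Electron. J. Combin.} 5 (1998), R14.

\bibitem[KP20]{KP}
J.~Kahn and J.~Park, Stability for maximal independent sets, \emph{Electron. J. Combin.} 27 (2020); theorem numbers refer to arXiv:1808.06666.

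\bibitem[Rob79]{Robinson}
R.~M. Robinson, Multiple tilings of $n$-dimensional space by unit cubes, \emph{Math. Z.} 166 (1979), 225--264.

\bibitem[SS94]{SS}
S.~K. Stein and S.~Szab\'o, \emph{Algebra and Tiling}, Carus Mathematical Monographs 25, Mathematical Association of America, 1994.

\bibitem[Ste90]{Stein}
S.~K. Stein, The notched cube tiles $\mathbb R^n$, \emph{Discrete Math.} 80 (1990), 335--337.

\bibitem[Woo15]{Woods}
K.~Woods, Presburger arithmetic, rational generating functions, and quasi-polynomials, \emph{J. Symb. Log.} 80 (2015), 433--449.

\bibitem[XHW{+}26]{XHWWZ}
X.~Xu, W.~Hu, C.~Wang, E.~Wang and F.~Zhu, Exact tiling probabilities for arbitrary cardinalities, arXiv:2612.30438, 2026.

\end{thebibliography}
\end{document}
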